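\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\Ch{{\mathcal C}}
\def\Ec{{\mathcal E}}
\let\al\alpha
\let\om\omega
\let\eps\varepsilon
\let\der\partial
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Unitary and finite monodromy]
{Unitary and finite monodromy of the Gauss-Manin differential equations
and modular flats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary family of parallelly transported hyperplanes, we find all
exponents for which the monodromy of the Gauss-Manin differential equations is
irreducible and unitary. These exponents form a union of polytopes given by
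signed chains of modular flats of the dual matroid.

We give two applications. The first is the complete list of these equations with
finite irreducible monodromy, in all dimensions and for all matroids. The second
is a description of the generic real weights, of any signs, for which the
critical points of the master function are real and nondegenerate for every
real position of the hyperplanes.
\end{abstract}

\maketitle

{\small \tableofcontents}

\section{Introduction}

Let $g_1,\dots,g_n$ be nonzero linear functions spanning $(\C^k)^*$. The
hyperplanes $g_j+z_j=0$ with weights $a_j$ have the master function
$\Phi=\sum_j a_j\log(g_j+z_j)$. The hypergeometric integrals of $e^{\Phi/\kappa}$
satisfy the Gauss-Manin equations $\kappa\frac{\der I}{\der z_j}=K_jI$,
$j=1,\dots,n$. Varchenko \cite{V3} identified the characteristic variety of these
equations with the critical set of $\Phi$. Three classical questions can be asked
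about the exponents $\al_j=a_j/\kappa$.

\smallskip\noindent
$\bullet$\ When is the monodromy unitary? For $k=1$ and real nonresonant
exponents, the answer is that the fractional parts satisfy
\begin{equation}\label{standard}
{\sum}_j\{\al_j\}<1\qquad\text{or}\qquad{\sum}_j\{-\al_j\}<1,
\end{equation}
see \cite{DM}.

\noindent
$\bullet$\ When is the monodromy finite, so that all solutions are algebraic?
Schwarz \cite{Sch} solved this problem for the Gauss equation. It was solved for
Lauricella's $F_D$ in \cite{Sa,CW}, for Appell's $F_2$ in \cite{K}, and for the
system $E(3,6)$ of six generic lines in \cite{MSTY}. For other classes of
hypergeometric and KZ-type equations see \cite{BH,Be,Bo,N}.

\noindent
$\bullet$\ When are the critical points of $\Phi$ real? For real $g_j$ and $z_j$,
they are real and nondegenerate if all weights are positive, see \cite{V1} and
\cite[Section 4.6]{V3}. This is a counterpart of the reality theorem of Schubert
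calculus \cite{MTV}.

\smallskip
In this paper we answer these questions for {\it arbitrary} $g_1,\dots,g_n$.
The answers are given in terms of the matroid $M$ dual to the matroid of the
functions $g_j$. One may assume that $M$ is simple and connected, of rank at least
two. Write $\al(F)=\sum_{j\in F}\al_j$.

In Section \ref{sec dual}, we rewrite the equations in terms of $M$ and show that
they degenerate to the equations of the intervals of its lattice of flats.
In Section \ref{sec mon}, we show that the monodromy is irreducible exactly if
$\al(F)\notin\Z$ for all connected flats $F$. The real exponents with this property
form chambers. By Hodge theory, two adjacent chambers are never both unitary.

In Section \ref{sec unit}, we prove our first main result, Theorem \ref{thm unit}.
Up to integer translations, the unitary chambers are exactly the following ones.
Take a chain $\emptyset=X_0\subset X_1\subset\dots\subset X_t=\{1,\dots,n\}$ of
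{\it modular} flats and signs $\eps_1,\dots,\eps_t$. For every connected flat $F$,
require that
\[
0<\eps_i\,\al(F)<1,\qquad\text{where $X_i$ is the first term of the chain meeting $F$.}
\]
If there are only trivial modular flats, this is condition \eqref{standard}.
Every other modular flat gives further unitary chambers.

In Section \ref{sec real}, we show that, for generic weights, the same chains
describe the reality of the critical points, see Theorem \ref{thm real}.

In Section \ref{sec fin}, we prove our second main result, Theorem \ref{thm fin},
the Schwarz list for all matroids. Finite irreducible monodromy occurs only if $M$
has at most five points. Either $(-\sum_j\al_j,\al_1,\dots,\al_n)$ belongs to the
classical list for $k=1$, or the equations are one of five systems of type $F_2$,
up to Galois conjugation.

We do not treat the constituents of the monodromy at resonant exponents, nor the
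equations on strata of the discriminant, where the KZ equations appear.

\section{Dual arrangement}\label{sec dual}

\subsection{Matroid}\label{sec matroid}

Let $J=\{1,\dots,n\}$, $r=n-k$, and $W=\{p\in\C^n\mid\sum_jp_jg_j=0\}$. The
coordinates $p_j\in W^*$ define a matroid $M$ of rank $r$ on $J$. Let
$W^\circ\subset W$ be the set where all $p_j$ are nonzero. For $E\subset J$, let
$\Span E\subset W^*$ be the span of $p_j$, $j\in E$. We use the terminology of
\cite{OT,Ox}. We assume that $M$ is simple and connected, and that $r\geq2$ unless
stated otherwise. Section \ref{sec eq} explains why this is no loss.

Flats of rank $1,2,3,r-1$ are called points, lines, planes, and coatoms. A line
with exactly three points is a {\it triangle}. Connected flats are nonempty; they
include the points and $J$. For flats $F\subset G$, the {\it interval} $[F,G]$ is
the simplification of $(M|G)/F$. Its points are the flats $P\subset G$ covering
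$F$, and the exponent of $P$ is $\al(P-F)$. An interval is {\it long} if it is
connected of rank two, that is, if it has rank two and at least three points.

\subsection{Modular flats}

A flat $X$ is {\it modular} if $\Span X\cap\Span G=\Span(X\cap G)$ for all flats
$G$, see \cite{St}. In that case $X\cap G$ is modular in $M|G$, every modular flat of
$M|X$ is modular in $M$, and $(F\vee X)\cap G=F\vee(X\cap G)$ for flats $F\subset G$.

\begin{lem}\label{lem mat}\
\begin{enumerate}
\item[(i)] If $Y$ is a connected flat and $C$ is a union of components of $M/Y$,
then the flat $Y\cup C$ is connected.
\item[(ii)] For any flat $F\ne J$, there is $e\notin F$ such that $M/e$ is connected.
\item[(iii)] A nonempty modular flat is connected.
\item[(iv)] If $G$ covers $F$ and $|G-F|\geq2$, then $F$ is a point of a long
interval $[K,G]$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) A component of $Y\cup C$ not containing $Y$ would be a component of $M$.

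(ii) Suppose not. Choose $e\notin F$ and a component $C$ of $M/e$ with $|C|$
minimal. The flats $C\cup e$ and $J-C$ are connected by (i). Since $e$ is not a
coloop of $C\cup e$, there is $f\in C-F$. The set $J-C$ lies in one component of
$M/f$. Hence another component lies in $C-f$, contrary to the choice of $C$.

(iii) If $X\ne J$ is modular, take $e\notin X$ as in (ii). Then $X\vee e$ is modular
in $[e,J]$ and $[e,X\vee e]\cong M|X$. Use induction on $r$.

(iv) For distinct $b,b'\in G-F$, the space $\Span\{b,b'\}\cap\Span F$ is
one-dimensional. Choose a coatom $K$ of $M|F$ whose span does not contain it. Then
$F$, $K\vee b$, $K\vee b'$ are distinct.
\end{proof}

We will use Tutte's path theorem in the following form.

\begin{thm}[{\cite[Theorem 5.1]{Tu}, see also \cite{BJL}}]\label{thm tutte}
Let a set of vectors define a connected matroid, and let $\phi$ be a nonzero linear
function on the space of linear relations between these vectors. Then every relation
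$\rho$ of minimal support with $\phi(\rho)=0$ can be written as $\rho_1-\rho_2$,
where $\rho_1,\rho_2$ have minimal supports and $\phi(\rho_1)=\phi(\rho_2)\ne0$.
\end{thm}

Indeed, the circuits on which $\phi$ vanishes form a linear subclass. Take a Tutte
path which starts at the support of $\rho$ and then stays off this subclass. The
union of its first two terms is connected of nullity two, so it contains a third
circuit.

\subsection{Differential equations}\label{sec eq}

Let $A(M)=\oplus_qA^q$ be the Orlik-Solomon algebra generated by the forms
$\om_j=dp_j/p_j$ on $W^\circ$. For ordered $B\subset J$, put
$\om_B=\wedge_{j\in B}\,\om_j$. Let $\om_\al=\sum_j\al_j\om_j$ and let $\der$ be the
contraction with the Euler field. We have $A^{r-1}=\oplus_HA^{r-1}(M|H)$, where $H$
runs through the coatoms. Write $\eta=\sum_H\eta_H$ accordingly. Define
\[
L_H:A^r\to A^r,\qquad\om\mapsto\om_\al\wedge(\der\om)_H .
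\]
Let $v_H\in W$ span the common kernel of $p_j$, $j\in H$. Put $\ell_z=\sum_jz_jp_j$.
The equations which we study are
\begin{equation}\label{GM}
dI={\sum}_H\,d\log\ell_z(v_H)\;L_HI,\qquad I(z)\in A^r .
\end{equation}
Their singular locus is the discriminant $\Delta\subset\C^n$.

These are the Gauss-Manin equations of \cite[Sections 3.4--3.6]{V3}. There, for
unbalanced weights, the unknown function takes values in a space spanned by
skew-symmetric marked elements $v_{j_1,\dots,j_k}$. These elements vanish for
dependent sets and are subject to the relations $\sum_jv_{j,i_2,\dots,i_k}=0$.
Send $v_{j_1,\dots,j_k}$ to $\om_{J-\{j_1,\dots,j_k\}}$ times the sign of the
shuffle. The relations become the Orlik-Solomon relations. The circuits of $(g_j)$
are the sets $J-H$. For a basis $T$ of $H$ and $j\notin H$, the operator of the
circuit $J-H$ sends $\om_j\wedge\om_T$ to $\sum_ia_i\om_i\wedge\om_T$, and it kills
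the other monomials. So it equals $\kappa L_H$.

In this description $M$ need not be simple or connected. If some $p_j$ vanishes on
$W$, the space of marked elements is zero. Proportional $p_j$ give the same $\om_j$
and can be replaced by one element carrying the sum of their exponents. For
disconnected $M$, system \eqref{GM} is the external tensor product of the systems of
the components. For $r=1$, it is a scalar equation with monodromy
$e^{2\pi i\al(J)}$.

\subsection{Contravariant form}

Following \cite{SV}, define a symmetric form on $(A^r)^*$ by
\[
S_\al(\varphi,\psi)={\sum}_B\,\al_B\,\varphi(\om_B)\,\psi(\om_B),
\qquad\al_B={\prod}_{j\in B}\al_j,
\]
where $B$ runs through the bases of $M$. The operators $L_H^*$ are symmetric, because
$S_\al(L_H^*\varphi,\psi)=\sum_T\al_T\,\varphi(\om_\al\wedge\om_T)\,
\psi(\om_\al\wedge\om_T)$, where $T$ runs through the bases of $H$.

\subsection{Intervals}\label{sec int}

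For a flat $F$ of rank $m$, we have the surjective residue map
\[
\Res_F:A^r\to A^m(M|F)\otimes A^{r-m}(M/F).
\]
It sends $\om_{B\cap F}\wedge\om_{B-F}$ to $\om_{B\cap F}\otimes\bar\om_{B-F}$ if
$|B\cap F|=m$, and to zero otherwise. The bar denotes the restriction to
$W_F=\{p\mid p_j=0,\ j\in F\}$. Put $\om_\al^F=\sum_{j\in F}\al_j\om_j$.

\begin{lem}\label{lem eig}
Assume that the eigenvalues of all monodromy operators of \eqref{GM} lie in a closed
subset of $\C^\times$. Then the same holds for the equations of every interval.
\end{lem}

\begin{proof}
It is enough to consider $M|F$ and $M/F$. Split $W=W_F\oplus W/W_F$ and write
$\ell_z=\ell'+\ell''$. Replace $\ell'$ by $\delta\ell'$ and let $\delta\to0$.
The matrix of \eqref{GM} tends to
\[
\Omega={\sum}_{H\supset F}\,d\log\ell'(v_H)\,L_H+
{\sum}_{H\not\supset F}\,d\log\ell''(v_H)\,L_H .
\]
The monodromy of $\Omega$ along a loop is a limit of monodromy operators of
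\eqref{GM}. So it suffices to show that $\Res_F$ maps the limit system onto the
external tensor product of the systems of $M|F$ and $M/F$.

If $H\supset F$, then $\Res_FL_H=(1\otimes L_{H-F})\Res_F$ by the definitions.
Apply the second sum to $\om_B$ and take the residue. We get one term for each
$b\in B$ such that the coatom $H$ spanned by $B-b$ does not contain $F$.

If $|B\cap F|=m$, these $b$ are the elements of $B\cap F$. The vector $v_H$ projects
to a multiple of $v_{H\cap F}\in W/W_F$, and we get the matrix of $M|F$ acting on the
first factor. If $|B\cap F|<m-1$, all terms vanish. If $|B\cap F|=m-1$, only
$b\notin F$ contribute, all with the same form $d\log\ell''(v_H)$. The sum of
their coefficients is
\[
\pm(\om^F_\al\wedge\om_{B\cap F})\otimes\der\bar\om_{B-F}.
\]
Here $\bar\om_{B-F}=0$, since its degree exceeds the rank of $M/F$.
\end{proof}

Let $\mu=\mu(M)=\dim A^r$. For a connected flat $F$, let $\beta(F)>0$ be the beta
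invariant of $M|F$, and put $m_F=\beta(F)\,\mu(M/F)$. Then
\begin{equation}\label{mF}
0<m_F<\mu .
\end{equation}
Indeed, if $F$ is not a point, then $\beta(F)<\mu(M|F)$ and
$\mu(M|F)\mu(M/F)\leq\mu$. For a point $e$, we have $\mu-\mu(M/e)=\mu(M-e)>0$.

\section{Monodromy}\label{sec mon}

\subsection{Hypergeometric integrals}

We call $\al\in\C^n$ {\it nonresonant} if $\al(F)\notin\Z$ for all connected flats
$F$. For $z\notin\Delta$, let $U_z\subset\mathbb P(W)$ be the complement to the
hyperplanes $p_j=0$ and $\ell_z=0$. The last hyperplane is transversal to all edges.
Let $\mathbb L$ be the local system on $U_z$ of the connection $d+\theta$, where
$\theta=\om_\al-\al(J)\,d\ell_z/\ell_z$. The residues of $\theta$ at the dense edges
are $-\al(J)$ and the numbers $\al(F)$ for connected $F\ne J$.

Let $\al$ be nonresonant. By \cite{STV,CDO}, the cohomology of $\mathbb L$ agrees with
its compactly supported cohomology, is concentrated in degree $r-1$, and equals
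$A^{r-1}/\om_\al\wedge A^{r-2}$. Since
$\der(\om_\al\wedge\eta)+\om_\al\wedge\der\eta=\al(J)\eta$, the map
$\om\mapsto[\der\om]$ is an isomorphism $A^r\to H^{r-1}(U_z,\mathbb L)$.

\begin{lem}\label{lem irr}
For nonresonant $\al$, the local system of solutions of \eqref{GM} is isomorphic to
$H^{r-1}(U_z,\mathbb L)$. It depends only on $\al$ modulo $\Z^n$ and is irreducible.
For all other $\al$, the monodromy is reducible.
\end{lem}

\begin{proof}
The first computation is of the kind used in \cite{FMTV}. Let $\xi\in W^*$,
$\om\in A^r$, $\eta=\der\om$, and $c_H=\xi(v_H)/\ell_z(v_H)$. Since
$\xi-c_H\ell_z\in\Span H$, we have
$\xi\om=d\xi\wedge\eta=\sum_Hc_H\,d\ell_z\wedge\eta_H$. Multiply by $\al(J)/\ell_z$
and contract with the Euler field:
\[
\al(J)\,\frac{\xi}{\ell_z}\,\der\om=
{\sum}_Hc_H\big(\der L_H\om+\theta\wedge\der\eta_H\big).
\]
The terms $\theta\wedge\der\eta_H$ are exact. The left-hand side is minus the
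Gauss-Manin derivative of $[\der\om]$ in the direction $\xi$. This proves the first
statement and the periodicity.

Let $\mathbb L'$ be the local system of $d+\om_\al$ on $W^\circ$, and let
$\iota:W^\circ\to W$ be the inclusion. Nonresonance gives
$\iota_!\mathbb L'=R\iota_*\mathbb L'$, so $\iota_!\mathbb L'[r]$ is a simple
monodromic perverse sheaf. Its Fourier transform is again a simple perverse sheaf,
see \cite{Br}. Since $\al(J)\notin\Z$, the stalk of the transform at $\ell_z$ is, up
to a shift, the compactly supported cohomology of $W^\circ\cap\{\ell_z=1\}\cong U_z$.
Hence our local system is irreducible.

The traces of the monodromy are entire in $\al$, so they are $\Z^n$-periodic
everywhere. Reducibility is a closed condition determined by the traces. Thus it
remains to consider a generic $\al$ with $\al(F)=0$, where $F$ is connected of rank
$m$. Let $Z\subset A^r$ be the preimage under $\Res_F$ of
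$(\om^F_\al\wedge A^{m-1}(M|F))\otimes A^{r-m}(M/F)$. If $H\supset F$, then $L_H$
preserves $Z$. Otherwise the image of $L_H$ lies in $Z$. The codimension of $Z$ is
$m_F$, by \cite{STV} applied to the projectivization of $M|F$. By \eqref{mF}, $Z$ is
a nonzero proper subsystem.
\end{proof}

\subsection{Hermitian form}

The {\it walls} are the hyperplanes in $\R^n$ on which $\al(F)$ equals a given
integer, for a connected flat $F$. The components of their complement are the
{\it chambers}. For $\al$ in a chamber, Poincar\'e duality gives an invariant
Hermitian form. By irreducibility, it is nondegenerate and unique up to a real
factor. Hence, locally, it can be chosen to depend continuously on $\al$. It is
therefore definite on the whole chamber or nowhere on it. In the first case we call
the chamber and its points {\it unitary}. For rank one, every chamber is unitary.

\begin{lem}\label{lem small}
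Let $a\in\R^n$, with $S_a\ne0$ and $a(F)\ne0$ for all connected $F$. Then $\delta a$
is unitary for small $\delta>0$ if and only if $S_a$ is definite.
\end{lem}

\begin{proof}
Let $L_H$ be the operators with $\al=a$. They are real in a basis of monomials. For
$\al=\delta a$, the monodromy of the dual system around $\ell_z(v_H)=0$ is
$1-2\pi i\delta L_H^*+O(\delta^2)$. Normalize its invariant Hermitian form to have
norm one and take a limit point as $\delta\to0$. All $L_H^*$ are self-adjoint for the
limit form. They are also self-adjoint for the Hermitian extension of $S_a$. By Lemma
\ref{lem irr}, they have no common invariant subspace. Hence these two forms are
nondegenerate and proportional. It remains to note that all small $\delta a$ lie in
one chamber.
\end{proof}

A chamber is {\it standard} if it satisfies \eqref{standard}. It is {\it positive}
in the first case of \eqref{standard} and {\it negative} in the second. Standard
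chambers are unitary by Lemma \ref{lem small}.

\subsection{Walls}

\begin{lem}\label{lem wall}
Two chambers separated by exactly one wall are not both unitary. If $r=2$, then only
the standard chambers are unitary.
\end{lem}

\begin{proof}
We may take $\al$ rational. Blow up the dense edges of $\mathbb P(W)-U_z$. The
boundary $D$ has normal crossings. It has a component $D_F$ for each connected flat
$F$, where $D_J$ comes from $\ell_z=0$. Let $\theta_F$ be the residue of $\theta$
along $D_F$. The canonical extension of $\mathbb L$ is
$\Ec=\mathcal O(\sum_F\lfloor\theta_F\rfloor D_F)$. By \cite{Ti}, see also \cite{Bu},
the graded pieces of the Hodge filtration on $H^{p+q}(U_z,\mathbb L)$ are
$H^q(\Omega^p(\log D)\otimes\Ec)$. Let $h^p$ be their dimensions for $p+q=r-1$. Then
\[
P(y):={\sum}_p(-y)^p\chi(\Omega^p(\log D)\otimes\Ec)=(-1)^{r-1}{\sum}_ph^py^p .
\]

Over a Zariski open set of points $z$, our local system is an eigenspace in the
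cohomology of smooth projective models of cyclic covers. So it is a polarized
variation of Hodge structure, whose Hermitian form has sign $(-1)^p$ on the $p$-th
piece. If the form is definite, all $p$ with $h^p\ne0$ have the same parity. Then
the Hodge filtration is flat by Griffiths transversality, and irreducibility gives
$P(y)=\pm\mu y^p$.

Crossing a wall of $F$ replaces $\Ec$ by $\Ec(-D_F)$, or conversely. The restriction
of $\Omega^p(\log D)$ to $D_F$ is an extension of the sheaf of logarithmic
$(p-1)$-forms of $D_F$ by the sheaf of logarithmic $p$-forms. Hence $P$ changes by
$\pm(1-y)w(y)$, where $w$ is the analogous polynomial for $D_F$. By Riemann-Roch,
$w(1)=\chi(D_F^\circ)$, where $D_F^\circ$ is the open stratum of $D_F$.

For $F\ne J$, this stratum is the product of the projective complement of $M|F$ and
the variety $U_z$ of $M/F$. So $|w(1)|=m_F$. For $F=J$, additivity of the Euler
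characteristic gives $|w(1)|=\mu-m_J$. By \eqref{mF}, the change of $P'(1)$ is not
divisible by $\mu$. This proves the first statement.

If $r=2$, put $u=\lfloor\sum_j\{\al_j\}\rfloor$. Then $\deg\Ec=-u-1$, so $h^0=u$ and
$h^1=n-1-u$, as in \cite{DM}. One of them vanishes exactly if \eqref{standard} holds.
\end{proof}

\begin{cor}\label{cor int}
Let $\Ch$ be a unitary chamber and $[F,G]$ a connected interval, $F\ne G$. The
exponents induced on $[F,G]$ by the points of $\Ch$ lie in a single chamber, and that
chamber is unitary.
\end{cor}

\begin{proof}
Let the interval have rank at least two. The induced exponents form an open convex
set. At a nonresonant point of this set the monodromy is irreducible. Its traces are
bounded by Lemma \ref{lem eig}. So it is bounded by Burnside's theorem, hence unitary.
By Lemma \ref{lem wall}, the set meets no wall.

For rank one, we must show that $\al(G-F)\notin\Z$. This is clear if $|G-F|=1$.
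Otherwise, by Lemma \ref{lem mat}(iv), $\al(G-F)$ is the sum of all exponents but one
of a long interval. Those exponents satisfy \eqref{standard}.
\end{proof}

\section{Unitary monodromy}\label{sec unit}

\subsection{Signed chains}

A {\it signed chain} consists of modular flats
$\emptyset=X_0\subsetneq X_1\subsetneq\dots\subsetneq X_t=J$ and signs
$\eps_1,\dots,\eps_t$. For nonempty $E\subset J$, put $\eps(E)=\eps_i$, where $i$ is
the least index with $E\cap X_i\ne\emptyset$. The chamber of the chain is given by
\begin{equation}\label{chain}
0<\eps(F)\,\al(F)<1\qquad\text{for all connected flats $F$.}
\end{equation}

\begin{thm}\label{thm unit}
The monodromy of \eqref{GM} is irreducible and unitary if and only if $\al$ is real
and lies, modulo $\Z^n$, in the chamber of a signed chain. If moreover
$|\al_j|\leq1/2$ for all $j$, then $\al$ itself lies in such a chamber.
\end{thm}

The proof is given in Section \ref{sec proof}.

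\begin{cor}
If $M$ has no modular flats of ranks $2,\dots,r-1$, then a real nonresonant $\al$ is
unitary if and only if \eqref{standard} holds.
\end{cor}

\begin{rem}
Let $M$ be the matroid of the graph $K_4$. A triangle is a modular flat. Give its
edges the exponent $1/4$, and give the other three edges the exponent $-1/10$. Then
\eqref{chain} holds and \eqref{standard} does not. The system has rank six.
\end{rem}

\subsection{Signed orders}

A {\it signed order} is a linear order on $J$ together with signs $s(j)$, $j\in J$.
Number $J$ according to the order and put $s(E)=s(\min E)$. For small $\delta>0$, the
{\it lexicographic point} $\lambda_j=s(j)\delta^j$ lies in the chamber given by
$0<s(F)\al(F)<1$. We call it the chamber of the order.

If $G$ covers $F$, the {\it label} of the cover is $\min(G-F)$ and its sign is
$s(G-F)$. The order is {\it balanced} if the following holds in every long interval
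$[F,G]$: all covers $F\subset P$, except possibly the one with the least label, have
the same sign. Equivalently, $\lambda$ induces standard exponents on every long
interval.

Let the order be balanced. If the points of a rank two interval have labels
$j_1<j_2<\cdots$, then its maximal chains have labels $(j_1,j_2)$ and $(j_i,j_1)$,
$i\geq2$. All these pairs have the same number of negative terms. Any two maximal
chains of an interval are connected by moves in intervals of rank two. Hence there is
a function $\nu$ on flats, $\nu(\emptyset)=0$, such that every maximal chain of
$[F,G]$ has exactly $\nu(G)-\nu(F)$ negative labels.

\begin{lem}\label{lem bal}
The chamber of a balanced order is unitary. The chamber of a signed chain is the
chamber of a balanced order.
\end{lem}

\begin{proof}
The forms $\om_B$, for bases $B$ with no broken circuit, form a basis of $A^r$, see
\cite{OT}. Each such $B$ is the set of labels of a maximal chain. So $\lambda_B$ has
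sign $(-1)^{\nu(J)}$. Any other monomial is a combination of these basic monomials
with smaller sums of indices. Rescale the dual basis by the factors
$|\lambda_B|^{-1/2}$. As $\delta\to0$, the Gram matrix of $S_\lambda$ tends to
$(-1)^{\nu(J)}$ times the identity. Now apply Lemma \ref{lem small}.

Given a signed chain, order $J$ so that all $X_i$ are initial segments, and put
$s(j)=\eps(\{j\})$. Then $s(E)=\eps(E)$ for all $E$. Let $P_1,P_2,\dots$ be the points
of a long interval $[F,G]$, in the order of their labels. Let $X_i$ be the first term
meeting $P_2-F$. It also meets $P_1-F$, so $G\subset F\vee X_i$. By modularity,
$P_l=F\vee(P_l\cap X_i)$ for all $l$. So for every $l\geq2$, the cover $F\subset P_l$
has sign $\eps_i$.
\end{proof}

\subsection{From orders to chains}

The next lemma produces the modular flats. A related passage from broken circuits to
modular flats is the theorem of \cite{BZ} on completely factored broken circuit
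complexes.

\begin{lem}\label{lem chain}
The chamber of a balanced order is the chamber of a signed chain.
\end{lem}

\begin{proof}
We first construct, by induction on $r\geq1$, a signed chain such that
\begin{equation}\label{covers}
\eps(G-F)=s(G-F)\qquad\text{whenever $G$ covers $F$.}
\end{equation}
If all elements have the same sign, take $t=1$. Assume that both signs occur.

{\it Step 1: signs of vectors.} Put $F_0=\emptyset$, $e_i=\min(J-F_{i-1})$,
$F_i=F_{i-1}\vee e_i$, and $V_i=\Span F_i$. We say that a vector in $V_i-V_{i-1}$ has
level $i$ and sign $s(e_i)$.

Let $G$ be a flat. In the chain $G\vee F_0\subset\dots\subset G\vee F_r$, the $i$-th
inclusion is strict exactly if $\Span G$ has no vector of level $i$. In that case its
label is $e_i$. Comparing with $G=\emptyset$, we see that $\nu(G)$ is the number of
negative levels occurring in $\Span G$. The total number of these levels is the rank
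of $G$. The labels of a maximal chain of $[\emptyset,G]$ are elements of $G$.
Therefore:
\begin{itemize}
\item[$(*)$] If the span of a flat contains a vector of some sign, then the flat
contains an element of that sign. In particular, the vector $p_j$ has sign $s(j)$.
\end{itemize}

{\it Step 2: a set of constant sign.} Take the largest $i$ such that some component
$C'$ of $M/F_{i-1}$ contains both signs. Components not containing $e_i$ remain
components of $M/F_i$. Hence $C'$ is the union of $F_i-F_{i-1}$ and some components of
$M/F_i$, each of constant sign. By $(*)$, all of $F_i-F_{i-1}$ has sign $s(e_i)$. So
one of these components, $C$, has the opposite sign. Reversing all signs if necessary,
we assume that $C$ is positive and $e_i$ is negative. Then $X=J-C$ is a flat, and
$\Span C\cap\Span X\subset V_i$.

{\it Step 3: $X$ is modular.} Consider the relations $\rho=(c_j)_{j\in C}$ between
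the vectors $p_j$ modulo $V_i$. Put $v(\rho)=\sum_jc_jp_j\in V_i$. Let $\phi(\rho)$ be
the image of $v(\rho)$ in $V_i/V_{i-1}$. The function $\phi$ is nonzero, since
otherwise $C$ would be a union of components of $M/F_{i-1}$.

Let $\rho$ have minimal support and $v=v(\rho)\ne0$. We claim that $v$ is proportional
to $p_j$ for some $j\in F_i$. Suppose first that $v$ is negative. The flat $G$ spanned
by the support of $\rho$ lies in $F_i\cup C$, and $\Span G\cap V_i=\C v$. By $(*)$,
$G$ has a negative element. That element lies in $F_i$, which proves the claim.

Suppose that $v$ is positive. Then $v\in V_{i-1}$. By Theorem \ref{thm tutte},
$v=v(\rho_1)-v(\rho_2)$, where the $\rho_l$ have minimal supports and the $v(\rho_l)$
have level $i$. These two vectors are negative and linearly independent. By the first
case, they span $\Span Q$ for a line $Q\subset F_i$. By $(*)$, $Q$ has a positive
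element $j$. Every vector of $\Span Q-\C v$ has level $i$ and is negative. So
$p_j\in\C v$, and the claim is proved.

For any flat $G$, the space $\Span G\cap\Span X$ is spanned by $\Span(G\cap X)$ and
the vectors $v(\rho)$ with minimal supports in $G\cap C$. By the claim, these vectors
lie in $\Span(G\cap X)$. Thus $X$ is modular.

{\it Step 4: the chain.} The flat $X$ is connected by Lemma \ref{lem mat}(iii), and
the order on it is balanced. Take its chain and append $J$ with the sign $+$. Since
$C$ is positive, $\nu(G)=\nu(G\cap X)$ for all flats $G$. Let $G$ cover $F$. If
$G-F\subset C$, both sides of \eqref{covers} are $+$. Otherwise $G\cap X$ covers
$F\cap X$ by modularity. These two covers have the same jump of $\nu$, hence the same
sign. This proves \eqref{covers}.

{\it Step 5: the chambers agree.} Let $F$ be a connected flat. Let $f=\min F$, and let
$f'$ be the least element of $F$ in the order attached to the chain in Lemma
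\ref{lem bal}. By \eqref{covers}, the two orders give the same sign to each cover. We
need $s(F)=\eps(F)$, which is clear if $f=f'$.

Otherwise choose a circuit in $F$ containing $f,f'$ and a third element $f''$. Let $K$
be spanned by its remaining elements. Then $K\vee f$, $K\vee f'$, $K\vee f''$ are
distinct points of a long interval. The first two covers of $K$ have signs $s(F)$ and
$\eps(F)$. Since the given order is balanced, the second and third covers have the
same sign. Since the order of the chain is balanced, so do the first and third.
\end{proof}

\subsection{Cells}

A {\it cell} is a component of the complement to the walls of the connected flats
$F\ne J$. A chamber $\Ch$ is a cell if there are connected flats $F_\pm\ne J$ with
\begin{equation}\label{squeeze}
\{\al(F_+)\}<\{\al(J)\}<\{\al(F_-)\}\qquad\text{for all $\al\in\Ch$.}
\end{equation}
Indeed, a boundary point of $\Ch$ with $\al(J)\in\Z$ then lies on a wall of $F_+$ or
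$F_-$.

\begin{lem}\label{lem cell}
The chamber $\Ch$ of a signed chain is standard or is a cell.
\end{lem}

\begin{proof}
We may assume that the signs alternate and $\eps_1=+$. If $t=1$, the chamber is
positive. If $t=2$ and $X_1$ is a point, it is negative, because
$\sum_j\{-\al_j\}=1-\al(J)$.

In the other cases put $Y_-=X_1$. Let $Y_+$ be a point of $X_1$ if $|X_1|>1$, and let
$Y_+=X_2$ otherwise. These are proper connected flats. The first element outside
$Y_\pm$ has sign $\pm$. Let $C_\pm$ be its component in $M/Y_\pm$, and put
$F_\pm=J-C_\pm$. The flats $F_\pm$ are connected by Lemma \ref{lem mat}(i) and meet
$X_1$. So $0<\al(F_\pm)<1$ on $\Ch$.

By Lemma \ref{lem bal} and Corollary \ref{cor int} for $[F_\pm,J]$, the function
$\al(C_\pm)$ does not vanish on $\Ch$. At the lexicographic point it has sign $\pm$.
This gives \eqref{squeeze}.
\end{proof}

\subsection{Proof of Theorem \ref{thm unit}}\label{sec proof}

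The condition is sufficient by Lemmas \ref{lem irr} and \ref{lem bal}. Conversely, let
the monodromy be irreducible and unitary. Then $\al$ is nonresonant. It is real by
Lemma \ref{lem eig} applied to the points. After an integer shift and a small
perturbation, the numbers $|\al_j|$ are distinct and less than $1/2$. Order $J$ by
decreasing $|\al_j|$, and let $s(j)$ be the sign of $\al_j$. Let $\lambda$ be the
lexicographic point and $\Ch$ the chamber of $\al$.

We prove by induction on $r\geq1$ that $\lambda\in\Ch$. The order is then balanced by
Corollary \ref{cor int} and Lemma \ref{lem wall}, and the theorem follows from Lemma
\ref{lem chain}.

Suppose that $\Ch$ is positive. Then either all $\al_j$ are positive, or exactly one is
negative and its absolute value exceeds the sum of the others. In both cases
$\lambda\in\Ch$. Negative chambers are symmetric. So we assume that $\Ch$ is not
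standard, and in particular $r\geq3$.

By Corollary \ref{cor int} and induction, $\al$ and $\lambda$ induce the same unitary
chamber on every connected flat $G\ne J$. So they lie in the same cell. A connected
interval of $M|G$ is isomorphic, with its exponents, to an interval of a component of
$G$. Hence, by Corollary \ref{cor int}:
\begin{itemize}
\item[$(**)$] The points $\al$ and $\lambda$ induce the same unitary chamber on every
connected interval $[F,G]$ with $G\ne J$.
\end{itemize}
It suffices to show that the chamber of $\al$ or the chamber of $\lambda$ is a cell.

\smallskip
{\it Case 1: for some $e$, the matroid $M/e$ is connected and $\Ch$ induces a standard
chamber on it.} We may assume that this chamber is positive. Put $b_j=\{\al_j\}$. For
a line $Q\ni e$, put $\gamma_Q=\{\al(Q-e)\}$. Then $\sum_Q\gamma_Q<1$ on $\Ch$.
On every long line the chamber induced by $\Ch$ is positive or negative.

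Suppose that it is positive on all long lines through $e$. Then
$\sum_{j\ne e}b_j<1$, so $b(J)<2$. Since $\Ch$ is not standard, $b(J)>1$. Take a
minimal connected flat $F$ with $b(F)>1$. The unitary chamber of $(b_j)_{j\in F}$ is
separated from a positive chamber of $M|F$ by the single wall $b(F)=1$. This
contradicts Lemma \ref{lem wall}.

So some long line $Q_0\ni e$ is negative. Then $b_e+\gamma_{Q_0}>1$, and on $\Ch$ we
have
\[
\{\al(Q_0)\}=b_e+\gamma_{Q_0}-1\ <\ b_e+{\sum}_Q\gamma_Q-1=\{\al(J)\}\ <\ \{\al_e\}.
\]
By \eqref{squeeze}, $\Ch$ is a cell.

\smallskip
{\it Case 2: whenever $M/e$ is connected, the chamber induced on it by $\Ch$ is not
standard.} By induction and Lemma \ref{lem cell}, each of these chambers is a cell. By
$(**)$, it contains the exponents induced by $\lambda$.

We check that $\lambda$ is standard on every long interval $[K,G]$. For $G\ne J$, this
follows from $(**)$. For $G=J$, choose $e\in K$. If $M/e$ is connected, then $\lambda$
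is unitary on $M/e$, and hence on $[K,J]$. Otherwise $J-K$ lies in one component $C$ of
$M/e$. Then $[K,J]$ is isomorphic, with its exponents, to an interval of the proper
flat $C\cup e$, and $(**)$ applies.

Thus the order is balanced, and the chamber of $\lambda$ is the chamber of a signed
chain. It is not standard, since a standard chamber induces a standard one on $M/e$,
and some $M/e$ is connected. By Lemma \ref{lem cell}, it is a cell. The theorem is
proved.

\section{Real critical points}\label{sec real}

Let the functions $g_j$ and the weights $a_j$ be real. Assume that no nonempty subset
of the weights has sum zero. In this section $M$ is connected but may have parallel
elements; a point of $M$ carries the sum of the weights of its elements.

\begin{thm}\label{thm real}
The following are equivalent.
\begin{enumerate}
\item[(i)] For every $z\in\R^n$, all critical points of $\Phi$ are real and
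nondegenerate.
\item[(ii)] The form $S_a$ is definite.
\item[(iii)] For some signed chain, $\eps(F)\,a(F)>0$ for all connected flats $F$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\Psi=\sum_ja_j\log p_j$ on $W^\circ$. As in \cite[Section 4.3]{V3}, the formulas
$p_j=a_j/(g_j+z_j)$ identify the critical points of $\Phi$ with the solutions of
$d\Psi(p)=\ell_z$. For real $z$, real points correspond to real points.

Fix a real volume form on $W$. Let $\varphi_p\in(A^r)^*$ be the evaluation at $p$; it
is nonzero. By the Cauchy-Binet formula,
\begin{equation}\label{CB}
S_a(\varphi_p,\varphi_q)=\det\Big({\sum}_j\frac{a_j}{p_jq_j}\,dp_j\otimes dp_j\Big).
\end{equation}
The bilinear form on the right sends $p-q$ to $d\Psi(q)-d\Psi(p)$. So distinct
critical points give orthogonal vectors, as in \cite{V2}.

Put $h(p)=S_a(\varphi_p,\varphi_p)$. The maximal minors of $(g_j)$ and the
complementary minors of $(p_j)$ are proportional up to sign. Hence $h(p)$ is a nonzero
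multiple of the Hessian of $\Phi$, cf. \cite[Section 4.4]{V3}. Along the hyperplane of
a point $P\ni j$ of $M$, the coefficient of $p_j^{-2}$ in $h$ is $a(P)$ times the
function $h$ of $M/P$, up to a positive constant. By induction on $r$, we get
$h\not\equiv0$, and $h$ has a pole of order exactly two along every hyperplane.

In particular $S_a\ne0$. So (ii) and (iii) are equivalent by Lemma \ref{lem small} and
Theorem \ref{thm unit}.

Assume (ii) and let $p$ be critical. Then $\bar p$ is critical, and
$S_a(\varphi_p,\varphi_{\bar p})\ne0$. Hence $p=\bar p$ and $h(p)\ne0$.

Assume (i). Every real $p\in W^\circ$ is critical for some real $z$. So $h$ has no real
zeros. Its poles have even order, so its sign is constant. For real $z\notin\Delta$,
the weights are unbalanced, and there are $\mu$ critical points by
\cite[Section 2]{V3}. They give $\mu$ real orthogonal vectors whose squares have the
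same sign. This proves (ii).
\end{proof}

The theorem of \cite{V1} on positive weights corresponds to the chain with $t=1$.

\section{Finite monodromy}\label{sec fin}

\subsection{Schwarz tuples}

A {\it conjugate} of a rational vector is its multiple, modulo $\Z$, by an integer
prime to its denominator. The following is the usual criterion, cf. \cite{BH}.

\begin{lem}\label{lem fin}
A nonresonant $\al$ has finite monodromy if and only if it is rational and all its
conjugates are unitary. In that case every connected interval is nonresonant and has
finite monodromy.
\end{lem}

\begin{proof}
Finiteness implies rationality by Lemma \ref{lem eig} applied to the points. For
rational $\al$, the cohomology of $\mathbb L$ contains an invariant lattice over a ring
of cyclotomic integers. The Galois conjugate representations belong to the conjugates
of $\al$. A group preserving such a lattice is finite exactly if all its conjugates are
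bounded. The last statement follows from Corollary \ref{cor int}.
\end{proof}

Let $\gamma_0,\dots,\gamma_m$, $m\geq3$, be nonzero elements of $\Q/\Z$ with sum zero.
They form a {\it Schwarz tuple} if the sum of the fractional parts equals $1$ or $m$
for every conjugate. The tuple is {\it positive} if $\sum_i\{\gamma_i\}=1$. Every
Schwarz tuple is positive or is the negative of a positive one. By Lemmas
\ref{lem wall} and \ref{lem fin}, for $r=2$ the monodromy is finite and irreducible
exactly if $(-\al(J),\al_1,\dots,\al_n)$ is a Schwarz tuple.

\begin{thm}[\cite{Sch,Sa,CW}, see also \cite{Bo}]\label{thm table}
Up to order, the positive Schwarz tuples are $(x,x,\frac12-x,\frac12-x)$ with rational
$0<x<\frac12$, and
\[
\begin{array}{llll}
(1,1,1,3)/6, & (1,1,1,7)/10, & (1,3,3,3)/10, & (1,2,2,7)/12,\\
(1,3,3,5)/12, & (1,2,4,8)/15, & (1,3,7,9)/20, & (1,5,7,11)/24,\\
(1,5,5,19)/30, & (1,9,9,11)/30, & (3,3,7,17)/30, & (5,5,7,13)/30,\\
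(1,11,19,29)/60, & (7,13,17,23)/60, & (1,1,1,1,2)/6, & (1,1,1,1,1,1)/6.
\end{array}
\]
\end{thm}

For $m=3$ this is the list of Schwarz, with exponent differences $\gamma_0+\gamma_i$.
We note one consequence. If a positive tuple with four entries contains $w$, then all
its entries lie in the set $E_w$, where
\begin{equation}\label{Ew}
E_{1/3}=\{\tfrac13,\tfrac16\},\quad E_{1/4}=\{\tfrac14,\tfrac1{12},\tfrac5{12}\},\quad
E_{1/5}=\{\tfrac15,\tfrac3{10}\},\quad E_{2/5}=\{\tfrac25,\tfrac1{10}\}.
\end{equation}
These four sets are disjoint.

\subsection{The list}

The {\it bow tie} is the matroid of rank three formed by two triangles with a common
point, the center. We write its exponents in the order (center; pair; pair). It
corresponds to the functions $t_1+t_2,t_1,t_1,t_2,t_2$ on $\C^2$, that is, to Appell's
$F_2$.

\begin{thm}\label{thm fin}
The monodromy of \eqref{GM} is finite and irreducible exactly in the following cases.
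\begin{enumerate}
\item[(i)] $(-\al(J),\al_1,\dots,\al_n)$ is a Schwarz tuple. Then $n\leq5$, and there is
no further condition on $M$.
\item[(ii)] $M$ is the bow tie and, up to its symmetries, $\al$ is a conjugate of one
of the vectors
\begin{gather*}
(3;1,1;5,5)/6,\qquad(1;1,1;3,3)/10,\qquad(1;2,2;3,3)/12,\\
(1;2,2;1,5)/12,\qquad(1;5,5;9,9)/30.
\end{gather*}
\end{enumerate}
\end{thm}

The finite cases of $F_2$ were determined by Kato \cite{K}. We derive them again, since
this takes only a few lines.

In case (i), all conjugates are standard, so the monodromy is finite. In case (ii), the
remaining conjugates are, up to sign,
\begin{equation}\label{conj}
\begin{gathered}
(3;3,3;9,9)/10,\qquad(7;2,2;9,9)/12,\qquad(7;2,2;7,11)/12,\\
(7;5,5;3,3)/30,\qquad(13;5,5;27,27)/30,\qquad(19;5,5;21,21)/30.
\end{gathered}
\end{equation}
Each of the eleven vectors is positive, or is positive on the first triangle and
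negative on the second. In the latter case subtract $1$ from the last two exponents.
The result satisfies \eqref{chain} for $X_1$ the first triangle and signs $(+,-)$. So
the monodromy is finite in case (ii) too.

It remains to prove necessity for $r\geq3$. From now on the monodromy is finite and
irreducible.

\subsection{Proof of Theorem \ref{thm fin} for $r=3$}

If all conjugates are standard, we are in case (i). Otherwise we may assume that $\al$
is in the chamber of a chain with alternating signs, and that this chamber is not
standard. Then $P=X_{t-1}$ is a long modular line. After a change of sign, $\al$ is
negative on $P$ and positive on all other long lines. There are at least two points
outside $P$. Any two of them span a long line, which meets $P$.

Put $b_j=\{\al_j\}$. Let $j\in P$ lie on another long line. Then both $b_j$ and $1-b_j$
are entries of tuples in Theorem \ref{thm table}. The numbers $2/3$ and $5/6$ are not
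such entries. So both lines are triangles. The largest entry is $7/10$, so
$1-b_j\geq3/10$.

Suppose that there are three points outside $P$. The three lines joining them meet $P$
in three distinct points. So the three numbers $1-b_j$, $j\in P$, are at least $3/10$.
By Theorem \ref{thm table}, they are $(3,3,3)/10$ or $(9,9,11)/30$. Take $j\in P$ with
$b_j=7/10$. The positive triangle through $j$ has exponents $(7,1,1)/10$. The interval
$[j,J]$ is long. Two of its exponents are $1/5$ and either $2/5$ or $1/3$. No Schwarz
tuple has such a pair of entries, by \eqref{Ew} and since $4/5$ is not an entry of a
positive tuple. Hence $M$ is the bow tie.

Write $\al\equiv(m;u_1,u_2;-x_1,-x_2)$ with all five letters in $(0,1)$. Changing the
sign of $\al$ and exchanging the triangles, we may assume $m\geq1/2$. The two triangles
and the contractions of the noncentral points give the positive Schwarz tuples
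\begin{equation}\label{four}
\begin{gathered}
(m,u_1,u_2,*),\qquad(1-m,x_1,x_2,*),\\
(1-m-u_i,x_1,x_2,*),\qquad(m-x_i,u_1,u_2,*),\qquad i=1,2.
\end{gathered}
\end{equation}
If $m=1/2$, then $u_i=x_i=1/6$, which gives the first vector in (ii).

Let $m>1/2$. Then $m$ is one of $7/12$, $8/15$, $17/30$, $19/30$, $7/10$, and it
determines the first tuple up to order. In each case
$1-m-u_i\in\{1/3,1/4,1/5,2/5\}$. By \eqref{Ew}, this number is determined by $x_1$. So
$u_1=u_2=u$. With $w=1-m-u$, we have $x_1,x_2\in E_w$, and $(m,u,w)$ is one of
\[
(\tfrac{17}{30},\tfrac1{10},\tfrac13),\qquad(\tfrac{19}{30},\tfrac16,\tfrac15),\qquad
(\tfrac7{10},\tfrac1{10},\tfrac15),\qquad(\tfrac7{12},\tfrac16,\tfrac14).
\]
In the first two cases, $x_i=w$ is excluded by the second tuple in \eqref{four}. In the
third, it is excluded by the fourth tuple. So $x_1=x_2=1/2-w$ in these three cases.
Multiplying $\al$ by $23$, $19$, $3$, respectively, we get vectors from (ii).

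In the last case, the second and third tuples show that $(x_1,x_2)$ is $(3,3)/12$,
$(1,5)/12$ or $(1,3)/12$, up to order. Multiply $\al$ by $7$. The first two pairs give
vectors from (ii). The third gives $(1;2,2;5,3)/12$. This vector is positive on both
triangles, so it can be unitary only if it is positive. But its sum is $13/12$.

\subsection{Proof of Theorem \ref{thm fin} for $r\geq4$}

The classification for $r=3$, together with \eqref{conj}, shows the following about a
connected interval of rank three. Orders are taken in $\Q/\Z$.
\begin{enumerate}
\item[(a)] It has four or five points. With four points, it has no triangle, and its
exponents are $\pm(1,1,1,1)/6$ or $\pm(1,1,1,2)/6$. With five points, it is a bow tie or
its exponents are $\pm(1,1,1,1,1)/6$.
\item[(b)] With five points, at most one exponent has prime order. In a bow tie, the sum
of each pair has prime order.
\item[(c)] Two possible vectors of exponents on the same five-point matroid do not differ
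at exactly one point.
\item[(d)] If the exponent of the center of a bow tie has order $3$ or $6$, then the
exponents are $\pm(1,1,1,1,1)/6$.
\end{enumerate}
Call $e$ {\it good} if $N_e=[e,J]$ is connected. By Lemma \ref{lem mat}(ii), every proper
flat misses a good element $e$, and so it embeds in $N_e$.

Let $r=4$. Then lines have at most three points and planes have at most five. Suppose
that $e$ is good and $N_e$ has five points. Two triangles through $e$ would span a bow
tie, and $N_e$ would have two exponents of prime order. So, by (b), $e$ lies on at most
one triangle. If $M$ has a triangle and $e$ is a good element outside it, then $N_e$ has
five points by (a). If $M$ has no triangle, then $M/e$ is simple. Thus $n\leq7$, and
$n=7$ requires a triangle.

{\it Suppose $n=7$.} Suppose that a plane has five points, and take a good $e$ outside
it. The plane is connected and isomorphic to $N_e$. Their exponents differ at exactly one
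point, contrary to (c). So planes have at most four points.

Let $Q$ be any triangle and $e\notin Q$ good. Then $e$ lies on exactly one triangle
$\{e,f,g\}$. The corresponding point of $N_e$ lies on no triangle of $N_e$, since there is
no five-point plane. So $N_e$ is not a bow tie, and its exponents all equal $1/6$ or all
equal $-1/6$. Hence the three exponents of $Q$ are equal and have order six, while
$\al_f+\al_g\equiv\pm1/6$. The statement about $Q$ applies also to $\{e,f,g\}$. This is a
contradiction.

{\it Suppose $n=6$.} Planes have at most four points, since $M$ has no coloops. There are
two good elements $e$ with $M/e$ simple. Indeed, if there is a triangle, choose one good
element outside it and another outside the plane which they span. Otherwise any two good
elements will do.

For such $e$, the exponents of $M/e$ are $\pm(1,1,1,1,1)/6$. This follows from (a), unless
$M/e$ is a bow tie. In that case its two triangles are not both triangles of $M$, since
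there is no five-point plane. So one of them forms with $e$ a connected four-point plane.
By (a), the exponent of the center has order $3$ or $6$, and (d) applies. Using both
elements $e$, we get $\al\equiv\pm(1,\dots,1)/6$. Then $\al(J)\in\Z$, a contradiction.

{\it Thus $n=5$}, and $M$ is a circuit. By (a) for all $M/e$, the vector $\al$ is
$\pm(1,1,1,1,1)/6$ or $\pm(1,1,1,1,2)/6$. The second is resonant. The first belongs to
case (i).

Let $r=5$. For good $e$, the matroid $N_e$ is a five-element circuit. So $M$ has no long
line, and $n=6$. Two good elements give $\al\equiv\pm(1,\dots,1)/6$, which is resonant.
Finally, if $r>5$, then $M$ has a connected interval of rank five by Lemma
\ref{lem mat}(ii). Hence $r\geq5$ is impossible, and Theorem \ref{thm fin} is proved.

\end{document}
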